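\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newenvironment{rem}{\medskip\noindent\refstepcounter{theo}{\bf Remark \thetheo.}}{\medskip}
\newenvironment{exa}{\medskip\noindent\refstepcounter{theo}{\bf Example \thetheo.}}{\medskip}
\newenvironment{prf}[1][Proof]{\noindent{\bf #1.}}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\lc}{\lambda_c}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title{A short proof of the long time asymptotics\\ for non-linear Kraichnan equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\noindent
Guionnet and Mazza found a dichotomy for the solution of $H'=H*(kH)$, $H(0)=1$.
Once the exponential growth is removed, $H$ converges if the covariance $k$ vanishes
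at infinity, and decays like $t^{-3/2}$ if $k$ has a positive limit. We give a short
proof based on renewal equations, with no analytic continuation. It allows any rate
of decay in the first case, where it also corrects the value of the limit, and it
gives the constant in the second. Their result on asymptotically stationary kernels
follows from supermultiplicativity.

\bigskip
\noindent{\bf Mathematics Subject Classification:} 45G10, 60K05, 82B44, 46L54.

\section{Introduction}

This note is about the growth of the solution of
\begin{equation}\label{kr}
\partial_sH(s,t)=\int_t^sH(s,u)H(u,t)k(s,u)\dd u,\qquad H(t,t)=1,\quad s\ge t\ge0 .
\end{equation}
Kraichnan \cite{Kr} introduced such equations as closure approximations, and Frisch
and Bourret \cite{FB} gave them an operator interpretation: $H(s,t)$ is the trace of
the solution of a linear differential equation driven by a semicircular process with
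covariance $k$. The same equation governs the response function of spherical spin
glasses \cite{BDG,DGM}. Its long time behaviour was described by Guionnet and Mazza
\cite{GM}, whose results we prove again here. We refer throughout to the arXiv
version of their paper.

\medskip
\noindent{\bf Hypothesis:} $k$ is measurable and $0\le k\le K$ for some finite $K$.

\medskip
In \cite{GM} the kernel is moreover always a covariance, that is, symmetric and
non-negative definite. We need this at one place only, and shall say so there.
We write $f*g(t)=\int_0^tf(t-u)g(u)\dd u$ and $\hat f(z)=\int_0^\infty e^{-zt}f(t)\dd t$.
If $k(s,t)=k(s-t)$, then $H(s,t)=H(s-t)$, and we shall see that
$\lc=\lc(k)=\lim_{t\to\infty}t^{-1}\log H(t)$ exists. We set
$$h(t)=e^{-\lc t}H(t).$$

\begin{theo}\label{main}
Let $k$ be stationary and not almost everywhere zero. Then $\lc>0$, and the following hold.

1) If $k(t)\to0$ as $t\to\infty$, then
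$$\lim_{t\to\infty}h(t)=\frac1A,\qquad
A=\frac{{\rm d}}{{\rm d}\lambda}\big(\lambda-\wh{Hk}(\lambda)\big)\Big|_{\lambda=\lc+}
=1+\int_0^\infty t\,k(t)h(t)\dd t .$$
Here $A\in(1,\infty]$, and $A$ is finite if and only if $\int_0^\infty t\,k(t)\dd t<\infty$.

2) If $k$ is a covariance and $|k(t)-c|\le C/(1+t)$ for some $c>0$ and $C<\infty$, then
$$h(t)\sim\frac{\sqrt A}{2\sqrt\pi\,c^{3/4}}\;t^{-3/2},\qquad
A=1+\int_0^\infty t\,(k(t)-c)h(t)\dd t\in(0,\infty).$$
\end{theo}

This is Theorem 1.1 of \cite{GM}, with a weaker hypothesis in 1), where
$k(t)\le C(1+t)^{-a}$ with $a>1$ was assumed, and with an explicit constant in 2).
The statement of 1) in \cite{GM} needs two corrections, besides excluding $k=0$.
First, the limit is printed there as $1/(2A)$. The factor $2$ is a slip, since the
proof in \cite{GM} also finds $\hat H(\lambda)\sim1/(A(\lambda-\lc))$. Second, $A$
can be infinite when $a\le2$, as it is for $k(t)=(1+t)^{-a}$, and the limit is then zero.

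The only earlier proof that we know is that of \cite{GM}. It uses majorant series to
continue $\hat H$ to a sector wider than a half-plane, and then applies a Tauberian
lemma. For 2) in full generality it is only outlined. Such a continuation need not
exist (Remark \ref{sector}), and we never leave the half-plane of convergence.
One elementary lemma shows that $\int_0^\infty h=1/\sqrt{c}$, where $c\ge0$ is the limit
of $k$. For $c=0$, this says that $h$ solves a proper renewal equation, which gives 1).
For $c>0$, Jensen's inequality shows that $A>0$, and one Fourier inversion gives 2).
The positivity of $A$ is where the covariance property enters, and 2) is false
without it (Example \ref{counter}).

From \cite{GM} we take the series (\ref{series}), which goes back to \cite{FB}, and
the Laplace identity (\ref{lap}); both are derived again below. Once $\lc$ is
identified, (\ref{lap}) is Kingman's formula for a standard $p$-function, and the
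limit $1/A$ is the familiar one from his theory \cite{Ki}. The tilting and truncation
in Lemma \ref{mass} are in the spirit of work of Rudin \cite{Ru} and of Foss and
Korshunov \cite{FK} on heavy tails. Bounding a Feynman--Kac expectation by Jensen's
inequality is a standard device, as is Fourier inversion near a fractional
singularity (compare \cite{GL}).

The second main result of \cite{GM} also has a short proof.

\begin{theo}\label{flat}
Let $k_*$ be a stationary kernel such that $k(s,t)\le k_*(s-t)$ for $s\ge t\ge T$, and
such that $k(t+u,t)\to k_*(u)$ as $t\to\infty$, uniformly for bounded $u\ge 0$. Then,
uniformly in $t\ge T$,
$$\lim_{s-t\to\infty}\frac1{s-t}\log H(s,t)=\lc(k_*).$$
\end{theo}

Theorem 1.2 of \cite{GM} is the case $k_*=C+k_1$, in the notation of that paper.

Section \ref{formal} constructs $H$. Theorem \ref{main} is proved in Section
\ref{stationary}, and Theorem \ref{flat} in Section \ref{general}. The remark and
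the example are not used in the proofs.

\section{Description of $H$ by non-crossing pairings}\label{formal}

Let ${\rm NC}_n$ be the set of non-crossing pairings of $\{1,\dots,2n\}$. It has at most
$4^n$ elements.

\begin{lem}\label{basic}
The unique locally bounded solution of (\ref{kr}) is
\begin{equation}\label{series}
H(s,t)=1+\sum_{n\ge1}\sum_{\pi\in{\rm NC}_n}\int_{t<t_1<\dots<t_{2n}<s}
\ \prod_{\{i<j\}\in\pi}k(t_j,t_i)\dd t_1\cdots{\rm d}t_{2n}.
\end{equation}
It is non-decreasing in $s$ and in $k$, it satisfies $1\le H(s,t)\le e^{2\sqrt K(s-t)}$, and
\begin{equation}\label{super}
H(s,t)\ge H(s,u)H(u,t),\qquad t\le u\le s.
\end{equation}
\end{lem}

\begin{prf}
The $n$-th term is at most $(4K)^n(s-t)^{2n}/(2n)!$, which gives the bound.
Call $v$ the last time $t_{2n}$, and $u$ the time paired with it. The other pairs form
arbitrary non-crossing pairings inside $(t,u)$ and inside $(u,v)$. Therefore
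$$H(s,t)=1+\int_t^s\int_t^vH(v,u)H(u,t)k(v,u)\dd u\dd v,$$
which is (\ref{kr}). For uniqueness, let $\Delta(r)$ be the supremum of the difference of two
solutions, in absolute value, over $s-t\le r$ and $s\le T$. Then
$\Delta(r)\le{\rm const}\int_0^r\Delta$, so $\Delta=0$ by Gronwall's lemma.
Monotonicity is clear. Keeping only the configurations in which no pair straddles
$u$ gives (\ref{super}).
\end{prf}

\section{Long time behaviour of $H$ for stationary kernels}\label{stationary}

When $k$ is stationary, (\ref{kr}) reads $H'=H*(kH)$, and $\log H$ is continuous and
superadditive by (\ref{super}). By Fekete's lemma, $t^{-1}\log H(t)$ converges to its
supremum $\lc\in[0,2\sqrt K]$. Hence $0<h\le1$, and
$\int_0^\infty e^{\e t}h(t)\dd t=\infty$ for every $\e>0$. The equation becomes
\begin{equation}\label{heq}
h'=-\lc h+h*(kh),\qquad h(0)=1,
\end{equation}
and its Laplace transform is
\begin{equation}\label{lap}
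1/\hat h(z)=z+\lc-\wh{kh}(z),\qquad\Re z>0 .
\end{equation}
Put $\rho=\int_0^\infty h\in(0,\infty]$. Letting $z\downarrow0$, we get
\begin{equation}\label{zero}
\lc=\frac1\rho+\int_0^\infty kh .
\end{equation}
In particular $\lc>0$ unless $k=0$ almost everywhere. Finally, put
$$m(t)=t\,h(t),\qquad F=h*h .$$
Differentiating (\ref{lap}) gives $\hat m=\hat F\,(1+\wh{km})$, that is,
\begin{equation}\label{meq}
m=F+F*(km).
\end{equation}

\begin{lem}\label{mass}
If $k(t)\to c\ge0$ as $t\to\infty$, then $1/\rho=\sqrt c$.
\end{lem}

\begin{prf}
We first show that $1/\rho\le\sqrt c$, and may assume $\rho<\infty$. Fix $y>\rho$. For
$\e>0$, let $f(t)=e^{\e t}h(t)$ and choose $T$ with $\int_0^Tf=y$. Integrating
$f'=(\e-\lc)f+f*(kf)$ over $[0,T]$ gives $-1\le(\e-\lc)y+y\int_0^Tkf$. Equivalently,
$$\lc-\e\le\frac1y+cy+\int_0^T(k-c)f .$$
Let $\e\to0$. Then $T\to\infty$, because $y\le e^{\e T}\rho$. Moreover $f\to h$ locally
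uniformly, and $\int_L^T|k-c|f\le y\sup_{t\ge L}|k(t)-c|$ for every $L<T$. So the last
integral tends to $\int_0^\infty(k-c)h$, which equals $\lc-1/\rho-c\rho$ by (\ref{zero}).
Thus $1/\rho+c\rho\le1/y+cy$, that is, $c\rho y\ge1$. Now let $y\downarrow\rho$.

For the converse we may assume $c>0$. Let $0<b<c$, choose $L$ with $k\ge b$ on
$[L,\infty)$, and put $g=m1_{[L,\infty)}$. By (\ref{meq}), $g\ge b\,F*g$. Since
$0<\hat g(z)<\infty$ for $z>0$, this gives $b\,\hat h(z)^2\le1$. Let $z\downarrow0$
and $b\uparrow c$.
\end{prf}

\subsection{Kernels vanishing at infinity}

We use the renewal theorem in its usual form \cite[Section XI.1]{Fe}. Let $p$ be a
probability density on $\R^+$ with mean $\mu\in(0,\infty]$, and let $g\ge0$ be bounded,
non-increasing and integrable. Then the locally bounded solution of $u=g+p*u$ tends to
$\mu^{-1}\int_0^\infty g$ at infinity.

\medskip
\begin{prf}[Proof of Theorem \ref{main}, part 1]
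Lemma \ref{mass} and (\ref{zero}) give $\int_0^\infty kh=\lc$. With $g(t)=e^{-\lc t}$,
equation (\ref{heq}) integrates to
$$h=g+p*h,\qquad p=g*(kh).$$
Here $p$ is a probability density with mean
$\lc^{-1}(1+\int_0^\infty t\,kh\dd t)=A/\lc$, and $\int_0^\infty g=1/\lc$. Hence
$h(t)\to1/A$. The two expressions for $A$ agree by monotone convergence.
If $\int_0^\infty t\,k\dd t$ is finite, so is $A$, since $h\le1$. Conversely, if $A$
is finite, then $h$ is bounded away from zero, so $\int_0^\infty t\,k\dd t$ is finite.
\end{prf}

\begin{rem}\label{sector}
For the covariance $k(t)=(1+|t|)^{-3}(1+\cos t)$ we have $h(t)\to1/A>0$, so
$(\wh{kh})''(\e+i)\sim(2A)^{-1}\log(1/\e)$ as $\e\downarrow0$. By (\ref{lap}), $\hat H$
is then singular at $\lc+i$, and has no continuation to a sector of opening larger
than $\pi$ with vertex $\lc$.
\end{rem}

\subsection{Covariances with a positive limit}

We now assume the hypotheses of part 2). Replacing $H(t)$ and $k(t)$ by
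$H(t/\sqrt c)$ and $c^{-1}k(t/\sqrt c)$ preserves the equation, the form of the
hypotheses and the value of $A$, and turns $h(t)$ into $h(t/\sqrt c)$. So we may take
$c=1$. Write
$$k=1+\kappa,\qquad|\kappa(t)|\le C/(1+t),$$
and let $C'$ denote constants which may change from line to line.

By Lemma \ref{mass}, $h$ and $F$ are probability densities. In particular $\hat h$ is
continuous on $\{\Re z\ge0\}$, and $|\hat h(z)|<1$ there for $z\ne0$. Put
$$U=\sum_{n\ge1}F^{*n},\qquad D(z)=1+\wh{\kappa m}(z).$$
Since $|\kappa m|\le Ch$, the function $D$ is bounded and continuous on
$\{\Re z\ge0\}$, and $D(0)=A$. Equation (\ref{meq}) says that
$\hat m=\hat F(D+\hat m)$, so
\begin{equation}\label{factor}
-\hat h'=\hat m=\hat UD,\qquad\hat U=\frac{\hat h^2}{1-\hat h^2},\qquad\Re z>0 .
\end{equation}

\begin{lem}\label{positive}
$A>0$.
\end{lem}

\begin{prf}
We should like to apply Jensen's inequality to $\log k$, but $k$ may vanish. So put
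$V=\kappa-\kappa^2$ and $q=e^V$, and let $m_q\ge0$ be the solution of
$m_q=F+F*(qm_q)$ obtained by iteration. Since $e^{y-y^2}\le1+y$ for $|y|\le1/2$, we
have $q\le k$ outside some interval $[0,L]$. Since $e^{\lc t}F(t)=H*H(t)$ is
non-decreasing, we have $F(t-u)\le e^{\lc u}F(t)$ for $0\le u\le t$. Hence
$F*(qm_q1_{[0,L]})\le C'F$, and so
$$m_q\le C'F+F*(km_q).$$
Iterating this Volterra inequality and comparing with (\ref{meq}) gives $m_q\le C'm$.

Fix $z>0$ and let $\theta=\hat F(z)<1$. Let $(S_n)$ be a random walk from $0$ with step
density $\theta^{-1}e^{-zt}F(t)$, and let $N$ be independent of it, with
$\mathbb P(N=n)=(1-\theta)\theta^n$ for $n\ge0$. The iteration defining $m_q$ gives
$$\hat m_q(z)=\sum_{n\ge0}\theta^{n+1}\,\E\prod_{i=1}^nq(S_i)
=\hat U(z)\,\E\exp\sum_{i=1}^NV(S_i).$$
Also $\E\sum_{i=1}^NV(S_i)=\sum_{i\ge1}\theta^i\,\E V(S_i)=\wh{VU}(z)$. By
(\ref{factor}) and Jensen's inequality,
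\begin{equation}\label{jensen}
C'D(z)\ge\hat m_q(z)/\hat U(z)\ge\exp\big(\wh{\kappa U}(z)-\wh{\kappa^2U}(z)\big).
\end{equation}
It remains to bound the exponent from below, uniformly in $z>0$.

Here we use that $k$ is a covariance. By Bochner's theorem, $k$ is almost everywhere
the Fourier transform of a finite positive measure. The atom of this measure at $0$ is
the mean value of $k$, which is $1$. Removing it, we get
$\kappa(t)=\int e^{-i\xi t}\nu({\rm d}\xi)$ with $\nu$ finite and positive. Since
$\Re\frac w{1-w}\ge-\frac12$ for $|w|<1$,
$$\wh{\kappa U}(z)=\int\Re\,\hat U(z+i\xi)\,\nu({\rm d}\xi)\ge-\nu(\R)/2 .$$
Next, (\ref{lap}) and (\ref{zero}) give $1/\hat h(x)\ge1+x$ for $x>0$, whence
$\hat U(x)\le1/(2x)$. Therefore
$$\wh{\kappa^2U}(z)\le C^2\int_0^\infty\frac{U(t)}{(1+t)^2}\dd t
=C^2\int_0^\infty xe^{-x}\hat U(x)\dd x\le C^2/2 .$$
Letting $z\downarrow0$ in (\ref{jensen}) gives $A>0$.
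\end{prf}

\begin{prf}[Proof of Theorem \ref{main}, part 2]
By (\ref{lap}), the function $1/\hat h+\hat h=z+\lc-\wh{\kappa h}$ has derivative $D$,
and it equals $2$ at $z=0$. Hence $(1-\hat h)^2/\hat h\sim Az$ as $z\to0$ in
$\{\Re z>0\}$. As $A>0$ and $\Re(1-\hat h)>0$, it follows that $1-\hat h\sim\sqrt{Az}$,
with the principal branch of the root. At infinity, (\ref{lap}) gives
$\hat h=O(1/|z|)$. In between, $|\hat h|$ stays away from $1$ by compactness. So
$W=\hat h/(1-\hat h^2)$ satisfies
\begin{equation}\label{W}
W(z)\sim\frac1{2\sqrt{Az}}\quad(z\to0),\qquad\quad
|W(z)|^2\le\frac{C'}{|z|(1+|z|)}\quad(\Re z>0).
\end{equation}
Differentiating (\ref{factor}), we find that the Laplace transform of $t^2h(t)$ is
$$\hat h''=2W^3D^2-\hat UD' .$$
We invert it on the line $\Re z=1/t$. The bounds below show that both terms are
integrable on this line, so that
\begin{equation}\label{invert}
t^2h(t)=\frac1{2\pi i}\int_{\Re z=1/t}e^{zt}\,\big(2W^3D^2-\hat UD'\big)(z)\dd z .
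\end{equation}

In the first term we substitute $z=w/t$. By (\ref{W}), the function
$t^{-3/2}(2W^3D^2)(w/t)$ is bounded by $C'|w|^{-3/2}$ and tends to
$\frac14\sqrt A\,w^{-3/2}$ as $t\to\infty$. By dominated convergence, the first term is
equivalent to
$$\frac{\sqrt{At}}4\cdot\frac1{2\pi i}\int_{\Re w=1}e^ww^{-3/2}\dd w
=\frac{\sqrt{At}}{4\,\Gamma(3/2)}=\frac{\sqrt{At}}{2\sqrt\pi}.$$

For the second term, let $\|\cdot\|$ be the $L^2$ norm on the line $\Re z=1/t$. The function
$-D'$ is the Laplace transform of $u\,\kappa(u)m(u)$, which is at most $Cm(u)$ in absolute
value. Plancherel's theorem and (\ref{factor}) give
$\|D'\|\le C\|\hat m\|\le C'\|\hat U\|$. Since $|\hat U|\le|W|$, the Cauchy--Schwarz
inequality and (\ref{W}) bound the second term by $C'\|W\|^2=O(\log t)$.

Thus $h(t)\sim\sqrt A\,t^{-3/2}/(2\sqrt\pi)$ when $c=1$. Undoing the change of time
gives the factor $c^{-3/4}$.
\end{prf}

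\begin{exa}\label{counter}
Part 2) fails for some bounded positive kernels which are not covariances. On $[-2,2]$,
let $\sigma(x)=(4-x^2)^{3/2}/(6\pi)$ and $r(x)=9/(16-3x^2)$, and put
$$H(t)=\int_{-2}^2e^{tx}\sigma(x)\dd x,\qquad
k(t)=\frac1{H(t)}\int_{-2}^2e^{tx}r(x)\sigma(x)\dd x .$$
Write $\lambda=y+1/y$ with $|y|<1$, and let $G(\lambda)=y-y^3/3$. Both $G$ and
$\lambda-1/G$ are analytic off $[-2,2]$, extend continuously to each side of this
segment, and vanish at infinity. At $\lambda=x+i0$ one has $\Im G=-\pi\sigma(x)$ and
$|G|^{-2}=r(x)$. By Cauchy's formula, $G=\hat H$ and $\lambda-1/G=\wh{kH}$, so $H$ solves
(\ref{kr}). Laplace's method gives $k(t)=9/4+O(1/t)$, and yet
$e^{-2t}H(t)\sim{\rm const}\cdot t^{-5/2}$.
\end{exa}

\section{Asymptotically stationary kernels}\label{general}

As in \cite{GM}, the lower bound comes from cutting time into blocks. Inequality
(\ref{super}) does all the bookkeeping.

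\medskip
\begin{prf}[Proof of Theorem \ref{flat}]
Let $H_*$ be the solution with kernel $k_*$. For $s\ge t\ge T$, Lemma \ref{basic} gives
$H(s,t)\le H_*(s-t)\le e^{\lc(k_*)(s-t)}$.

Fix $M>0$. By dominated convergence in (\ref{series}), $H(t+M,t)\to H_*(M)$ as
$t\to\infty$. Choose $T_M$ such that $H(t+M,t)\ge H_*(M)/2$ for $t\ge T_M$. If
$s-t\ge T_M$, the interval $[t+T_M,s]$ contains $n=\lfloor(s-t-T_M)/M\rfloor$ consecutive
blocks of length $M$. By (\ref{super}) and $H\ge1$, we get $H(s,t)\ge(H_*(M)/2)^n$.
Hence, uniformly in $t$,
$$\liminf_{s-t\to\infty}\frac1{s-t}\log H(s,t)\ge\frac1M\log\frac{H_*(M)}2 .$$
The right-hand side tends to $\lc(k_*)$ as $M\to\infty$.
\end{prf}

\end{document}
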